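\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Pol}{\mathcal P}
\newcommand{\SR}{\mathcal K^0}
\newcommand{\SRR}{\mathcal R^0}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title[Universal properties of real weak and semi normalization]
{A short proof of the universal properties of real weak and semi
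normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the universal properties, due to Fichou,
Monnier and Quarez, of the weak-normalization and the seminormalization of a
real algebraic set relative to its central locus. One argument of about a page
proves both, and it applies to any ring of continuous rational functions
containing the polynomials. We then derive the algebraic descriptions of the two
varieties and the commutation of the central seminormalization with
localization.
\end{abstract}

\maketitle

This note concerns two varieties which lie between a real algebraic set and its
normalization. Their complex model goes back to Andreotti \& Norguet \cite{AN}
for analytic spaces and to Andreotti \& Bombieri \cite{AB} for schemes, and
Traverso \cite{T} gave the corresponding construction for rings. Over the
complex numbers, one obtains the largest variety mapping to a given one by a
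finite birational bijection.

Over the reals, a finite birational map can miss some points. Moreover,
Koll\'ar \& Nowak \cite{KN} showed that a continuous rational function may cease
to be rational on a subvariety. The functions for which this never happens are
called hereditarily rational, or regulous \cite{FHMM}. Fichou, Monnier and
Quarez \cite{FMQ} found the right setting by working on the central locus
$\Cent X$ of an algebraic set $X$. They take the integral closure of the ring of
polynomial functions in the ring of continuous rational functions on $\Cent X$,
and in that of hereditarily rational functions. This gives respectively the
weak-normalization $\pi^{w_c}:X^{w_c}\to X$ and the seminormalization
$\pi^{s_c}:X^{s_c}\to X$ relative to the central locus.

Their main result is the following pair of universal properties
\cite[Thm.~4.10 and 4.15]{FMQ}. In both, $\pi:Y\to X$ is a finite birational
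polynomial map between real algebraic sets, which need not be irreducible or
central.

\begin{thmA}
The map $\pi^{w_c}$ factors through $\pi$ if and only if $\pi$ restricts to a
bijection $\Cent Y\to\Cent X$.
\end{thmA}

\begin{thmB}
The map $\pi^{s_c}$ factors through $\pi$ if and only if $\pi$ restricts to a
bijection $\Cent Y\to\Cent X$ whose inverse is hereditarily rational.
\end{thmB}

In \cite{FMQ}, the closedness of $\pi$ and its surjectivity on central loci are
obtained from the real spectrum and its going-up theorem. Both proofs then pass
through centrally (weakly) subintegral extensions of rings. For Theorem B, this
passage requires a description of central prime ideals by triangulation and
ultrafilters, a study of the general fibres over a subvariety, and the notion of
a hereditarily birational map
\cite[Lem.~2.9, Lem.~2.11, Prop.~3.12, Thm.~3.13]{FMQ}. Monnier \cite{Mo} later
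constructed the central seminormalization of an irreducible variety in another
one, by means of a theory of central ideals and central gluings. Bernard
\cite{Be} studied a variant attached to all the real points. We do not treat
these two further constructions.

\vskip 3mm

Our proof uses neither the real spectrum nor subintegral extensions, and it
never restricts a function to a subvariety. Write the coordinates of $Y$ as
fractions $y_j=a_j/d$ of polynomial functions on $X$. For a suitable $d$, each
central locus is the closure of the set where $d\neq0$. The usual bound on the
roots of a monic polynomial shows that $\pi$ is closed. It follows that $\pi$ is
bijective on the central loci exactly when the fractions $a_j/d$ extend
continuously to $\Cent X$, and the extensions are then the components of the
inverse. Thus both conditions in Theorem A, or in Theorem B, say that these
fractions belong to a certain ring. All we need to know about hereditarily
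rational functions is that they form a ring containing the polynomials.

Two steps come from the earlier work. Studying the inverse map through the
coordinates of $Y$, and getting its continuity from closedness, is done in
\cite[Thm.~3.6 and 3.13]{FMQ}. Deducing surjectivity from closedness is done for
irreducible sets in \cite[\S1]{FMQ2}, where closedness again comes from the real
spectrum. What we add is an elementary treatment of these steps, and the
observation that nothing else is needed.

\vskip 3mm

Section \ref{sec-prelim} sets up the definitions, and Section \ref{sec-univ}
proves Theorems A and B. Section \ref{sec-alg} is a complement on which these
proofs do not depend. It recovers the algebraic characterizations of $X^{w_c}$
and $X^{s_c}$, and the localization theorem. No result of \cite{FMQ,FMQ2,Mo} is
used in any proof.

\section{Preliminaries on real algebraic sets}\label{sec-prelim}

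We recall the objects which appear in Theorems A and B and check that they are
well defined. Throughout, $X\subset\R^n$ is an algebraic set, $A=\Pol(X)$ is its
ring of polynomial functions, $K$ is the total ring of fractions of $A$, and
$A'$ is the integral closure of $A$ in $K$. We write $\Z$ for real zero sets and
$\I$ for vanishing ideals. Topological terms refer to the Euclidean topology
unless we say otherwise.

For $d\in A$ we put $X_d=\{x\in X\mid d(x)\neq0\}$. We call $d$ a
\emph{denominator} on $X$ if it is invertible in $K$, that is, if it does not
vanish identically on any irreducible component of $X$.

\subsection{Finite birational maps}\label{ss-finite}

A polynomial map $\pi:Y\to X$ between algebraic sets is \emph{finite birational}
if $a\mapsto a\circ\pi$ makes $B=\Pol(Y)$ a finite $A$-module and extends to an
isomorphism of the total rings of fractions. We then regard $B$ as a ring
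between $A$ and $A'$.

Conversely, let $B$ be any ring between $A$ and $A'$. By E.~Noether's theorem,
the integral closure of a finitely generated domain over a field is a finite
module over that domain \cite[Thm.~4.14]{Ei}. Applied to the components of $X$,
this shows that $A'$, and hence $B$, is a finite $A$-module. Write
$B=\R[T_1,\dots,T_m]/I$ and $Y=\Z(I)$, and let $\pi:Y\to X$ be the map given by
$A\subset B$. There are denominators $d$ with $dB\subset A$, and each of them
satisfies $A[1/d]=B[1/d]$. Since the points of $X_d$ and $Y_d$ are the
$\R$-algebra morphisms from these rings to $\R$, we get
\begin{equation}\label{eq-generic}
\pi(Y_d)=X_d\qquad\text{for every denominator $d$ with }dB\subset A.
\end{equation}
If $b\in B$ vanishes on $Y$, then $db\in A$ vanishes on $X_d$, so $d^2b=0$ and
$b=0$. Thus $B=\Pol(Y)$, and $\pi$ is finite birational.

\subsection{The central locus}

The \emph{central locus} $\Cent X$ is the closure of the union of the
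nonsingular loci $Z_{reg}$ of the irreducible components $Z$ of $X$.

\begin{lem}\label{lem-dense}
\leavevmode
\begin{enumerate}
\item For every denominator $d$, the set $X_d\cap\Cent X$ is dense in $\Cent X$.
\item There is a denominator $e_X$ such that $X_{e_X}\subset\Cent X$.
\end{enumerate}
Hence $\Cent X=\overline{X_d}$ for every denominator $d\in e_XA$.
\end{lem}

\begin{proof}
We use three standard facts on an irreducible algebraic set $Z$ of dimension $k$
\cite[\S2.8 and \S3.3]{BCR}: the set $Z_{reg}$ is a manifold of dimension $k$,
its complement is a proper algebraic subset of $Z$, and every proper algebraic
subset of $Z$ has dimension less than $k$.

If $Z$ is a component of $X$, a denominator therefore cannot vanish on a
nonempty open subset of $Z_{reg}$. This gives (1). The union of the singular
loci of the components is an algebraic set containing no component. For (2),
take for $e_X$ the sum of the squares of generators of its ideal.
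\end{proof}

\subsection{Continuous rational functions}

A continuous function $f:\Cent X\to\R$ is \emph{rational} if $df=a$ on $\Cent X$
for some $a\in A$ and some denominator $d$. Such functions form a ring
$\SR(\Cent X)$. The morphism $f\mapsto a/d$ to $K$ is well defined by Lemma
\ref{lem-dense}(2), and injective by Lemma \ref{lem-dense}(1). We use it to
regard $\SR(\Cent X)$ as a subring of $K$.

An irreducible algebraic subset $V$ of $X$ is \emph{central in $X$} if
$V\cap\Cent X$ is Zariski dense in $V$. A function $f\in\SR(\Cent X)$ is
\emph{hereditarily rational} if, for each such $V$, there are $a\in A$ and
$s\in A\setminus\I(V)$ with $sf=a$ on $V\cap\Cent X$. As $\I(V)$ is prime, these
functions form a ring $\SRR(\Cent X)$, and
$$A\subset\SRR(\Cent X)\subset\SR(\Cent X)\subset K.$$
A map is hereditarily rational if its components are.

These are the definitions of \cite[Def.~1.5 and 1.8]{FMQ} with denominators
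cleared. Indeed, an equality $f=p/q$ at the central points of a dense Zariski
open subset of $X$, or of $V$, becomes $hqf=hp$, where $h$ is an equation of the
complement.

\begin{defn}
Let $F$ be a ring with $A\subset F\subset\SR(\Cent X)$. We denote by
$\pi^F:X^F\to X$ the finite birational map such that $\Pol(X^F)=A'\cap F$, the
integral closure of $A$ in $F$. The choices $F=\SR(\Cent X)$ and
$F=\SRR(\Cent X)$ define $\pi^{w_c}:X^{w_c}\to X$ and $\pi^{s_c}:X^{s_c}\to X$
respectively.
\end{defn}

\section{Finite birational maps and universal properties}\label{sec-univ}

We fix a finite birational map $\pi:Y\to X$ with $Y\subset\R^m$. We put
$B=\Pol(Y)$ and denote by $y_1,\dots,y_m\in B$ the coordinate functions.

\subsection{Topological properties}

\begin{prop}\label{prop-top}
\leavevmode
\begin{enumerate}
\item There is a denominator $d\in A$ such that $dB\subset A$,
$\overline{X_d}=\Cent X$ and $\overline{Y_d}=\Cent Y$.
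\item The map $\pi$ restricts to a closed surjection $\pi_c:\Cent Y\to\Cent X$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a denominator $c\in A$ with $cB\subset A$, and put $d=e_X\cdot ce_Y$.
This element is invertible in $K$ and lies in $e_XA$, in $e_YB$ and in $cB$. So
(1) follows from Lemma \ref{lem-dense}.

Each $y_j$ satisfies an equation $y_j^k+\alpha_1y_j^{k-1}+\dots+\alpha_k=0$ with
$\alpha_i\in A$, whence
$$|y_j|\leq 1+|\alpha_1\circ\pi|+\dots+|\alpha_k\circ\pi|\quad\text{on }Y.$$
A sequence in $Y$ whose image converges is therefore bounded, and has a
convergent subsequence. Hence $\pi$ is closed. By \eqref{eq-generic},
\[
\pi(\Cent Y)=\pi(\overline{Y_d})=\overline{\pi(Y_d)}=\overline{X_d}=\Cent X.
\qedhere
\]
\end{proof}

\subsection{The universal properties}

Theorems A and B are two cases of the next statement.

\begin{thm}\label{thm-main}
Let $F$ be a ring with $A\subset F\subset\SR(\Cent X)$. The following conditions
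are equivalent:
\begin{enumerate}
\item[(i)] $\pi_c$ is bijective and the components of its inverse belong to $F$;
\item[(ii)] $B\subset F$, as subrings of $K$;
\item[(iii)] $\pi^F=\pi\circ\varphi$ for some polynomial map $\varphi:X^F\to Y$.
\end{enumerate}
The map $\varphi$ is then unique. Moreover, whenever $\pi_c$ is bijective, the
components of its inverse belong to $\SR(\Cent X)$.
\end{thm}

\begin{proof}
Take $d$ as in Proposition \ref{prop-top} and put $a_j=dy_j\in A$, so that
\begin{equation}\label{eq-coord}
d(\pi(p))\,y_j(p)=a_j(\pi(p))\qquad\text{for all }p\in Y.
\end{equation}

Suppose that $\pi_c$ is bijective. Its inverse
$\sigma=(\sigma_1,\dots,\sigma_m)$ is continuous because $\pi_c$ is closed.
Taking $p=\sigma(x)$ in \eqref{eq-coord} gives $d\sigma_j=a_j$ on $\Cent X$. So
$\sigma_j$ belongs to $\SR(\Cent X)$, and it equals $a_j/d=y_j$ in $K$. This
proves the last assertion. Since the $y_j$ generate $B$, it also proves that (i)
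implies (ii).

Suppose (ii). Then $y_j=a_j/d$ is given by a function $\sigma_j\in F$, and
$d\sigma_j=a_j$ on $\Cent X$. Let
$\sigma=(\sigma_1,\dots,\sigma_m):\Cent X\to\R^m$. By \eqref{eq-coord} we have
$\sigma(\pi(p))=p$ for $p\in Y_d$, hence by continuity for all
$p\in\overline{Y_d}=\Cent Y$. So the surjection $\pi_c$ is also injective, and
its inverse is $\sigma$. This gives (i).

Finally, a map $\varphi$ as in (iii) is the same thing as a morphism of
$A$-algebras $u:B\to A'\cap F$. For $b\in B$ we have $db\in A$, so
$d\,u(b)=u(db)=db$ and $u(b)=b$. Hence there is at most one such morphism, and
there is one exactly when $B\subset A'\cap F$. As $B\subset A'$, this is (ii).
\end{proof}

\begin{proof}[Proof of Theorems A and B]
For Theorem B, take $F=\SRR(\Cent X)$ in Theorem \ref{thm-main}. For Theorem A,
take $F=\SR(\Cent X)$. By the last assertion of Theorem \ref{thm-main},
condition (i) then reduces to the bijectivity of $\pi_c$.
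\end{proof}

\begin{rem}
Taking $Y=X^F$ shows that $\pi^F$ is a homeomorphism on the central loci, with
inverse given by functions of $F$. So $X^F$ is the largest algebraic set, finite
and birational over $X$, with this property. One may for instance take for $F$
the ring of locally Lipschitz functions in $\SR(\Cent X)$. This gives a central
analogue of the Lipschitz saturation of Pham \& Teissier \cite{PT}.
\end{rem}

Koll\'ar's surface \cite{KN} separates the two universal properties, as was
noted in \cite{FMQ}.

\begin{ex}
Let $X=\Z(x^3-(1+z^2)y^3)$ and $Y=\Z(t^3-1-z^2)$ in $\R^3$, and let
$\pi(t,y,z)=(ty,y,z)$. This map is finite, birational and bijective, and both
sets equal their central loci. The first component of the inverse is
$\sqrt[3]{1+z^2}$, which is not rational on the $z$-axis. So $\pi^{w_c}$ factors
through $\pi$, and $\pi^{s_c}$ does not.
\end{ex}

\section{Central subintegral extensions and localization}\label{sec-alg}

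We now recover the algebraic side of the theory, keeping the notation of Section
\ref{sec-univ}. The main point is Lemma \ref{lem-rad}, which identifies the
central radical with the localization of a vanishing ideal. The real spectrum
appears only because the definitions of \cite[\S2]{FMQ} are phrased in terms of
it.

\subsection{Central prime ideals}

Let $R$ be the ring of polynomial functions of an algebraic set, or a
localization of such a ring. A prime ideal of $R$ is \emph{central} if it is the
support of a point in the closure, in $\Sp_rR$, of the set of points whose
support is a minimal prime. We write $\Rad^CR$ for the intersection of the
central maximal ideals and $R'$ for the integral closure of $R$ in its total
ring of fractions. We put
$$R^{s_c}=\{f\in R'\mid f\in R_\p+\Rad^CR'_\p
\text{ for every central prime $\p$ of }R\}.$$
The extension $A\subset B$ is \emph{centrally subintegral} if over each central
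prime $\p$ of $A$ there lies exactly one central prime $\q$ of $B$, and the
residue fields satisfy $k(\p)=k(\q)$. Restricting to maximal central ideals $\p$
in these two definitions gives the ring $R^{w_c}$ and the \emph{centrally weakly
subintegral} extensions.

For $S=\{1\}$, the next lemma is \cite[Lem.~2.9]{FMQ}. See also
\cite[\S7.6]{BCR}.

\begin{lem}\label{lem-central}
Let $S\subset A$ be a multiplicative set and $\p$ a prime disjoint from $S$.
Then $S^{-1}\p$ is central in $S^{-1}A$ if and only if
$\p=\I(\Z(\p)\cap\Cent X)$.
\end{lem}

\begin{proof}
We use two facts from \cite[\S7.1 and \S7.2]{BCR}. The map
$E\mapsto\widetilde E$ is an isomorphism from the Boolean algebra of
semialgebraic subsets of $X$ to that of constructible subsets of $\Sp_rA$, and
it preserves open sets. A family of constructible sets with the finite
intersection property has a common point (compactness).

Put $C=\Cent X$. The real spectrum of $S^{-1}A$ is the subspace
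$\Omega=\bigcap_{s\in S}\widetilde{X_s}$. Its points with minimal support form
the set $G=\Omega\cap\bigcap_d\widetilde{X_d}$, where $d$ runs over the
denominators. By Lemma \ref{lem-dense}(2), $G$ lies in the closed set
$\widetilde C$. Let $U\subset X$ be an open semialgebraic set such that
$\widetilde U$ meets $\Omega\cap\widetilde C$. For $s\in S$, the open set
$U\cap X_s$ meets $C$, so it meets every $X_d$ by Lemma \ref{lem-dense}(1). By
compactness, $\widetilde U$ meets $G$. Thus the closure of $G$ in $\Omega$ is
$\Omega\cap\widetilde C$.

By compactness again, this set has a point with support $\p$ if and only if
$C\cap\Z(\p)\cap X_t\neq\emptyset$ for every $t\in A\setminus\p$. This is the
stated condition.
\end{proof}

In particular, centrality is unaffected by localization. The central primes of
$A$ are the ideals of the sets $V$ central in $X$, and the maximal central
ideals are the ideals $\m_x$ of the points $x\in\Cent X$. We also note:
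\begin{equation}\label{eq-int}
\text{for every $E\subset\Cent X$, the ideal $\I(E)$ is a finite intersection
of central primes.}
\end{equation}
Indeed, $E\cap V$ is Zariski dense in $V$ for each irreducible component $V$ of
the Zariski closure of $E$.

\begin{lem}\label{lem-rad}
Let $\p$ be a central prime of $A$. Put $T_\p=\Cent Y\cap\pi^{-1}(\Z(\p))$ and
$J=\I(T_\p)\subset B$. Then $J\cap A=\p$ and $JB_\p=\Rad^CB_\p$.
\end{lem}

\begin{proof}
As $\pi_c$ is surjective, $\pi(T_\p)=\Z(\p)\cap\Cent X$, so $J\cap A=\p$. Since
$B$ is integral over $A$, the ideal $\Rad^CB_\p$ is the intersection of the
ideals $\q B_\p$, for $\q$ central and lying over $\p$. Such a $\q$ is the ideal
of $\Z(\q)\cap\Cent Y\subset T_\p$, so it contains $J$. Conversely, by
\eqref{eq-int} applied to $Y$, the ideal $J$ is a finite intersection of central
primes. They all contain $\p$, so those which remain proper in $B_\p$ lie over
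$\p$.
\end{proof}

\subsection{Algebraic characterizations}

Let us say that $f\in B$ \emph{descends at} a central prime $\p$ of $A$ if
$sf=a$ on $T_\p$ for some $a\in A$ and $s\in A\setminus\p$. By Lemma
\ref{lem-rad},
\begin{equation}\label{eq-desc}
f\text{ descends at }\p\iff f\in A_\p+\Rad^CB_\p.
\end{equation}

\begin{prop}\label{prop-desc}
An element $f\in B$ belongs to $\SR(\Cent X)$ if and only if it descends at
every maximal central ideal. It belongs to $\SRR(\Cent X)$ if and only if it
descends at every central prime.
\end{prop}

\begin{proof}
To descend at $\m_x$ is to be constant on $\pi_c^{-1}(x)$. As $\pi_c$ is a
closed surjection, this holds for all $x\in\Cent X$ if and only if
$f=g\circ\pi_c$ on $\Cent Y$ for a continuous function $g$ on $\Cent X$. Take
$d$ as in Proposition \ref{prop-top} and put $h=df\in A$. Since $\pi_c$ is
surjective and $Y_d$ is dense in $\Cent Y$, the equality $f=g\circ\pi_c$ is
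equivalent to $dg=h$ on $\Cent X$. This proves the first statement.

For such $f$ and $g$, we have $sf=a$ on $T_\p$ if and only if $sg=a$ on
$\Z(\p)\cap\Cent X$. This proves the second.
\end{proof}

We obtain \cite[Thm.~4.11 and 4.16]{FMQ}, together with the algebraic form of
the universal properties.

\begin{thm}\label{thm-alg}
\leavevmode
\begin{enumerate}
\item $\Pol(X^{w_c})=A^{w_c}$ and $\Pol(X^{s_c})=A^{s_c}$.
\item The map $\pi^{w_c}$ (resp.\ $\pi^{s_c}$) factors through $\pi$ if and only
if $A\subset B$ is centrally weakly subintegral (resp.\ centrally subintegral).
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Proposition \ref{prop-desc} and \eqref{eq-desc} with $B=A'$.

For (2), let $\q_1,\dots,\q_r$ be the central primes of $B$ over a central prime
$\p$. We have $r\geq1$, because $JB_\p$ is a proper ideal by Lemma
\ref{lem-rad}. The Chinese remainder theorem gives
$B_\p/\Rad^CB_\p=\prod_ik(\q_i)$. So all the elements of $B$ descend at $\p$ if
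and only if $k(\p)\to\prod_ik(\q_i)$ is onto, that is, if and only if $r=1$ and
$k(\p)=k(\q_1)$. Proposition \ref{prop-desc} and Theorem \ref{thm-main} finish
the proof.
\end{proof}

\subsection{Commutation with localization}

When $S$ is the complement of a prime ideal, the following result is
\cite[Thm.~4.23]{FMQ}, proved there by induction on the dimension of polar loci.
Monnier \cite[\S7]{Mo} obtains the commutation with localization for domains
from his decomposition into elementary central gluings. It can also be seen
directly.

\begin{thm}
For every multiplicative set $S\subset A$, we have
$(S^{-1}A)^{s_c}=S^{-1}(A^{s_c})$.
\end{thm}

\begin{proof}
Take $B=A'$. Both sides are $S^{-1}A$-submodules of $(S^{-1}A)'=S^{-1}A'$, so it
suffices to consider elements $f/1$ with $f\in A'$. Let $N$ be the set of central
primes at which $f$ does not descend. By Lemma \ref{lem-central} and
\eqref{eq-desc}, $f/1$ lies in $(S^{-1}A)^{s_c}$ if and only if every member of
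$N$ meets $S$. If $f\in A^{s_c}$ then $N$ is empty, which gives one inclusion.

Suppose now that every member of $N$ meets $S$. The ideal $I=\bigcap_{\p\in N}\p$
is the ideal of a subset of $\Cent X$. By \eqref{eq-int}, it is an irredundant
intersection $\p_1\cap\dots\cap\p_k$ of central primes, with $k=0$ if $N$ is
empty.

We claim that each $\p_i$ belongs to $N$. Otherwise $tf=a$ on $T_{\p_i}$, with
$a\in A$ and $t\in A\setminus\p_i$. Multiply $t$ and $a$ by an element of
$\bigcap_{j\neq i}\p_j$ outside $\p_i$. Then $tf=a$ holds on every $T_{\p_j}$.
Each $\p\in N$ contains some $\p_j$, so the equality holds on $T_\p$. As $f$ does
not descend at $\p$, this forces $t\in\p$. Hence $t\in I\subset\p_i$, a
contradiction.

So each $\p_i$ meets $S$, and taking a product we find $s\in I\cap S$. The
element $sf$ descends at each $\p\in N$, since it vanishes on $T_\p$. It descends
at the other central primes because $f$ does. Thus $sf\in A^{s_c}$.
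\end{proof}

\begin{thebibliography}{FHMM}

\bibitem[AB]{AB} A.~Andreotti, E.~Bombieri, \emph{Sugli omeomorfismi delle
variet\`a algebriche}, Ann. Scuola Norm. Sup. Pisa (3) 23 (1969), 431--450.

\bibitem[AN]{AN} A.~Andreotti, F.~Norguet, \emph{La convexit\'e holomorphe dans
l'espace analytique des cycles d'une vari\'et\'e alg\'ebrique}, Ann. Scuola
Norm. Sup. Pisa (3) 21 (1967), 31--82.

\bibitem[Be]{Be} F.~Bernard, \emph{A notion of seminormalization for real
algebraic varieties}, arXiv:2209.03598.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic
geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[FHMM]{FHMM} G.~Fichou, J.~Huisman, F.~Mangolte, J.-P.~Monnier,
\emph{Fonctions r\'egulues}, J. Reine Angew. Math. 718 (2016), 103--151.

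\bibitem[FMQ1]{FMQ} G.~Fichou, J.-P.~Monnier, R.~Quarez, \emph{Weak and semi
normalization in real algebraic geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci.
(5) 22 (2021), 1511--1558. Statements are numbered as in arXiv:1706.04467.

\bibitem[FMQ2]{FMQ2} G.~Fichou, J.-P.~Monnier, R.~Quarez, \emph{Integral
closures in real algebraic geometry}, J. Algebraic Geom. 30 (2021), 253--285;
arXiv:1810.07556.

\bibitem[KN]{KN} J.~Koll\'ar, K.~Nowak, \emph{Continuous rational functions on
real and $p$-adic varieties}, Math. Z. 279 (2015), 85--97.

\bibitem[Mo]{Mo} J.-P.~Monnier, \emph{Central algebraic geometry and
seminormality}, Rend. Semin. Mat. Univ. Padova 150 (2023), 181--226;
arXiv:2103.09610.

\bibitem[PT]{PT} F.~Pham, B.~Teissier, \emph{Lipschitz fractions of a complex
analytic algebra and Zariski saturation}, arXiv:2006.10982.

\bibitem[T]{T} C.~Traverso, \emph{Seminormality and Picard group}, Ann. Scuola
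Norm. Sup. Pisa (3) 24 (1970), 585--595.

\end{thebibliography}

\end{document}
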